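\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathbf E}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Overconvergence of the Eisenstein family]{A short elementary proof of the overconvergence\\ of the Eisenstein family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Advocaat, Kiming and Wiese proved a version of a conjecture of Coleman: for $p\ge5$, the functions $E^*_\kappa/V(E^*_\kappa)$ overconverge at rate at least $c_p\min\{1,v_p(w(\kappa))\}$, with an explicit $c_p>0$. We prove this, with a larger constant, by applying Newton's interpolation formula twice to a single linear relation. The proof uses only power series. It needs no Hecke operators, no canonical subgroup, and no earlier overconvergence theorem.
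\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\ge5$, and let $v$ be the valuation on $\C_p$ with $v(p)=1$. For a polynomial or power series $f$, let $v(f)$ be the infimum of the valuations of its coefficients. Let $\B$ be the group of continuous characters $\kappa\colon\Z_p^\times\to\C_p^\times$ that are trivial on the $(p-1)$st roots of unity. Put $w(\kappa)=\kappa(1+p)-1$, so that $v(w(\kappa))>0$. For $\kappa\in\B\setminus\{1\}$ put
\[
E^*_\kappa=1+\frac{2}{\zeta^*(\kappa)}\sum_{n\ge1}\Bigl(\sum_{d\mid n,\ p\nmid d}\kappa(d)d^{-1}\Bigr)q^n ,
\]
where $\zeta^*$ is the $p$-adic zeta function. Let $V$ be the substitution $q\mapsto q^p$, and let $E_k=1+\cdots$ be the level one Eisenstein series of weight $k$. We identify a positive multiple $k$ of $p-1$ with the character $x\mapsto x^k$. For such $k$,
\begin{equation}\label{eq:stab}
(1-p^{k-1})E^*_k=E_k-p^{k-1}VE_k .
\end{equation}

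Write $A=E_{p-1}$, and let $M_k\subset\Z_p[[q]]$ be the module of level one modular forms of weight $k$ over $\Z_p$. Put $B_0=\Z_p$ and choose splittings $M_{i(p-1)}=AM_{(i-1)(p-1)}\oplus B_i$. Let $O$ be the ring of integers of a closed subfield of $\C_p$, and let $\rho>0$. As in \cite{AKW,KR1}, $M_0(O,\ge\rho)$ is the set of $p$-adic modular functions with a Katz expansion
\[
\sum_{i\ge0}b_iA^{-i},\qquad b_i\in B_i\otimes O,\quad v(b_i)\ge\rho i .
\]
These are the integral modular functions of tame level one that are $r$-overconvergent, in the sense of \cite{Katz}, whenever $v(r)<\rho$. The set does not depend on the splittings.

\begin{theorem}
Let $\kappa\in\B\setminus\{1\}$, and let $O$ be the ring of integers of the closed subfield of $\C_p$ generated by the values of $\kappa$. Then
\[
\frac{E^*_\kappa}{V(E^*_\kappa)}\in M_0\bigl(O,\ge C_p\min\{1,v(w(\kappa))\}\bigr),
\qquad\text{where}\quad C_p=\frac{(p-2)(p^2-p-1)}{p^2(p^2-1)} .
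\]
\end{theorem}

\subsection*{Previous results}
Coleman \cite{Col} conjectured a bound of this shape, and deduced it for $p=2,3$ from work of Buzzard--Kilford \cite{BK} and Roe \cite{Roe}. Advocaat, Kiming and Wiese showed that his constant cannot hold in general. They proved the Theorem for all $p\ge5$ with the constant $c_p$ below \cite[Theorem A]{AKW}, and for $p=5,7$ with the constant $c_p'$ \cite[\S4.2]{AKW}:
\[
c_p=\frac23\Bigl(1-\frac{p}{(p-1)^2}\Bigr)\frac1{p+1},\qquad c'_p=\frac{p^2-3p+1}{p(p^2-1)} .
\]

To my knowledge theirs is the only previous proof. It has two layers. The first is the theorem of Kiming and Rustom \cite{KR1}, later refined in \cite{KR2}, that $E_k^*/VE_k^*\in M_0(\Z_p,\ge\frac{2}{3(p+1)})$ for positive multiples $k$ of $p-1$. That theorem rests on the canonical subgroup, Katz's integrality lemma for $U$, the Coleman--Wan theorem on $A/VA$, and a limiting argument with twisted Hecke operators. The second layer passes from these weights to all weights, by a combinatorial study of $p$-adic Vandermonde matrices.

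\subsection*{What is new}
We replace both layers by one short argument. The $i$th Katz coefficient of $E_{n(p-1)}/A^n$ is trivially zero for $n<i$. By \eqref{eq:stab}, this gives a linear relation \eqref{eq:key} among the Katz coefficients of the series $V^rE^*_{n(p-1)}/A^n$, and these coefficients are analytic in $n$. Solving the relation for its first term and interpolating in $n$ controls $E^*$. Solving it for its second term and interpolating again controls $VE^*$.

The constant also improves for every $p\ge5$, since
\[
C_p=c_p'+\frac{2}{p^2(p^2-1)}\qquad\text{and}\qquad c'_p=\frac{3(p-1)}{2p}\,c_p>c_p .
\]
So the Theorem contains \cite[Theorem A]{AKW} and its refinement for $p=5,7$. The proof gives \cite[Theorem B]{AKW} as well. We do not reach the constant $\frac{p-1}{p(p+1)}$ conjectured by Advocaat \cite{Adv}, although its ratio to $C_p$ tends to $1$ as $p\to\infty$.

\subsection*{Credits}
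The coordinates in \S\ref{sec:coord} are those of \cite{Lau,AKW}. Dividing by a $p$-adic power of an Eisenstein series goes back to Coleman \cite{Col97}, and the quotients $E^*_{n(p-1)}/A^n$ are studied in \cite{KR1}. The idea of bounding a family by interpolation from classical weights is in \cite{AKW}, as is the last step of our proof. Ahlgren, Castillo and Williams \cite{ACW} use finite differences in the weight to obtain congruences between Eisenstein series of integer weight, up to powers of $A$; these are close in spirit to our Step 2.

\subsection*{Inputs}
Besides \eqref{eq:stab}, we use three textbook facts. All three are also used in \cite{AKW}, and none concerns overconvergence.
\begin{enumerate}
\item[(F1)] $M_k$ has a $\Z_p$-basis $f_0,\dots,f_{d-1}$ with $f_m=q^m+(\text{higher terms})$, consisting of monomials in $\Delta,E_4,E_6$ \cite[Ch.~X, \S4]{Lang}.
\item[(F2)] $A\in1+pq\Z_p[[q]]$, by the von Staudt--Clausen theorem.
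\item[(F3)] There is a series $\EE(w)\in1+wq\Z_p[[w,q]]$ with $\EE(w(\kappa))=E^*_\kappa$ for all $\kappa\in\B\setminus\{1\}$. Indeed, $\kappa(d)=(1+w(\kappa))^{\log d/\log(1+p)}$, and by Iwasawa's construction $\zeta^*(\kappa)=g(w(\kappa))/w(\kappa)$ for a unit $g\in\Z_p[[w]]$ \cite[Theorem 7.10 and Lemma 7.12]{Was}.
\end{enumerate}

\section{Katz expansions in coordinates}\label{sec:coord}

Put $P_n=A^{-n}M_{n(p-1)}\subset\Z_p[[q]]$. Then $\Z_p=P_0\subset P_1\subset\cdots$ and $P_nP_{n'}\subset P_{n+n'}$. For $m\ge0$, let $i(m)$ be the least $n$ with $\operatorname{rank}P_n>m$. By (F1) we may choose
\[
g_m=q^m+(\text{higher terms})\in P_{i(m)} .
\]
The $g_m$ with $i(m)\le n$ form a basis of $P_n$, because they differ from the basis given by (F1) by a unitriangular matrix. So we may take $B_i$ to be spanned by the forms $A^ig_m$ with $i(m)=i$.

For any $\Z_p$-algebra $R$, each $f\in R[[q]]$ has a unique expansion $f=\sum_m\lambda_m(f)g_m$ with $\lambda_m(f)\in R$. Here $\lambda_m(f)$ is a fixed $\Z_p$-linear combination of the first $m+1$ coefficients of $f$. In particular, $\lambda_m$ commutes with specializing any parameter in $R$. By construction,
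\begin{equation}\label{eq:vanish}
\lambda_m(P_n)=0\qquad\text{for } n<i(m).
\end{equation}
Grouping the terms by the value of $i(m)$, we see that $f\in O[[q]]$ lies in $M_0(O,\ge\rho)$ if and only if
\begin{equation}\label{eq:rate}
v(\lambda_m(f))\ge\rho\, i(m)\qquad\text{for all }m .
\end{equation}
Condition \eqref{eq:rate} also makes sense for $R=\Z_p[[s]]$.

\begin{lemma}\label{lem:ring}
If $f,f'\in1+q\Z_p[[s,q]]$ satisfy \eqref{eq:rate}, then so does $f/f'$.
\end{lemma}

\begin{proof}
For any series $x,y$ we have $\lambda_m(xy)=\sum_{a+b\le m}\lambda_a(x)\lambda_b(y)\lambda_m(g_ag_b)$. By \eqref{eq:vanish}, only terms with $i(a)+i(b)\ge i(m)$ contribute. So the series satisfying \eqref{eq:rate} form a ring. This ring is $q$-adically closed, and hence contains $f/f'=f\sum_{j\ge0}(1-f')^j$.
\end{proof}

\section{Interpolation}

Put $\theta=1-\frac1{p-1}$. We use the standard bounds
\[
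\frac{j+1}{p}-1\le\Bigl\lfloor\frac jp\Bigr\rfloor\le v(j!)\le\frac{j}{p-1}\qquad(j\ge0).
\]

\begin{lemma}\label{lem:interp}
Let $\gamma=\sum_{j\ge0}a_js^j\in\Z_p[[s]]$ with $v(a_j)\ge\theta(j+1)$ for all $j$, and let $t>0$ be real. Suppose that $v(\gamma(n))\ge t$ for every integer $n$ with $t\le n(p-1)<pt$. Then
\begin{enumerate}
\item[(a)] $v(\gamma)\ge\theta t$;
\item[(b)] $v(\gamma(n))\ge(\theta+\frac1p)t-1$ for every $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integers in the hypothesis are those in a half-open interval of length $t$. Call them $c,c+1,\dots,c+N-1$, where $N\ge0$ and $N-1<t<N+1$. Divide each $s^j$ by the monic polynomial $Q=N!\binom{s-c}{N}\in\Z[s]$, multiply by $a_j$, and sum. This gives
\[
\gamma=Qh+\delta,
\]
where $\delta$ is a polynomial of degree less than $N$ and the coefficients of $h$ tend to $0$. Only the terms with $j\ge N$ contribute to $h$, so $v(h)\ge\theta(N+1)\ge\theta t$. Since $\delta$ agrees with $\gamma$ at the roots of $Q$, Newton's formula gives
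\[
\delta=\sum_{j<N}d_j\binom{s-c}{j},\qquad d_j=\sum_{l=0}^j(-1)^{j-l}\binom jl\gamma(c+l),\qquad v(d_j)\ge t .
\]
For $j<N$ we have $v(j!)\le t/(p-1)$. Hence $v(\delta)\ge\theta t$, and (a) follows.

Binomial coefficients take integer values at $n\in\Z$. So $v(\delta(n))\ge t\ge(\theta+\frac1p)t$, and
\[
v(Q(n)h(n))\ge v(N!)+\theta t\ge \frac tp-1+\theta t .
\]
This proves (b).
\end{proof}

\section{Proof of the Theorem}

\subsection*{Step 1: the linear relation}
Let $D\subset\Z_p[[q]][[s]]$ be the set of series whose $s^j$-coefficient has valuation at least $\theta j$ for every $j$. It is an $s$-adically closed subring, and its elements can be evaluated at integers $s=n$. Since $v(p^j/j!)\ge\theta j$, it contains $\exp(sx)$ for all $x\in p\Z_p[[q]]$. By (F2) it therefore contains
\[
A^{-s}=\exp(-s\log A)\qquad\text{and}\qquad W(s)=\exp\bigl(s(p-1)\log(1+p)\bigr)-1 .
\]
As $W(0)=0$, it also contains
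\[
e_r(s)=A^{-s}\cdot V^r\EE(W(s))\in1+sq\Z_p[[s,q]]\qquad(r\ge0).
\]
For an integer $n\ge1$ we always write $k=n(p-1)$. Then $W(n)=w(k)$, so $e_r(n)=A^{-n}\,V^rE^*_k$. Inverting the operator $1-p^{k-1}V$ in \eqref{eq:stab} gives
\begin{equation}\label{eq:geom}
\sum_{r\ge0}p^{r(k-1)}e_r(n)=\frac{A^{-n}E_k}{1-p^{k-1}}\in P_n .
\end{equation}

Fix $m$ with $i:=i(m)\ge1$. Since $\lambda_m(e_r(0))=\lambda_m(1)=0$, we may define
\[
\gamma_r(s)=\lambda_m(e_r(s))/s\in\Z_p[[s]] .
\]
The $s^j$-coefficient of $\gamma_r$ has valuation at least $\theta(j+1)$, as Lemma~\ref{lem:interp} requires. In particular $p$ divides $\gamma_r$. Applying $\lambda_m$ to \eqref{eq:geom}, using \eqref{eq:vanish} and dividing by $n$, we get
\begin{equation}\label{eq:key}
\gamma_0(n)+p^{k-1}\gamma_1(n)+p^{2(k-1)}\gamma_2(n)+\cdots=0\qquad\text{for }0<n<i .
\end{equation}

\subsection*{Step 2: the numerator}
Put
\[
t_0=\frac{p-1}{p}\,i,\qquad t_1=\frac{\theta+1/p}{p+1}\,t_0=\frac{p^2-p-1}{p^2(p+1)}\,i .
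\]
Then $0<t_1<t_0$ and $\theta t_1=C_pi$.

Let $n$ be an integer with $t_0\le n(p-1)<pt_0$. Then $0<n<i$. Solving \eqref{eq:key} for $\gamma_0(n)$ and using $p\mid\gamma_r$, we find $v(\gamma_0(n))\ge k\ge t_0$. Lemma~\ref{lem:interp} now gives $v(\gamma_0)\ge\theta t_0\ge C_pi$, and also
\begin{equation}\label{eq:values}
v(\gamma_0(n))\ge(p+1)t_1-1\qquad\text{for all }n\in\Z .
\end{equation}

\subsection*{Step 3: the denominator}
Let $n$ be an integer with $t_1\le n(p-1)<pt_1$. Again $0<n<i$. Solving \eqref{eq:key} for $\gamma_1(n)$ and using \eqref{eq:values}, we find
\[
v(\gamma_1(n))\ge\min\{v(\gamma_0(n))+1-k,\ k\}\ge\min\{(p+1)t_1-k,\ k\}\ge t_1 .
\]
Lemma~\ref{lem:interp}(a) gives $v(\gamma_1)\ge\theta t_1=C_pi$.

\subsection*{Step 4: the quotient}
By Steps 2 and 3, both $e_0$ and $e_1$ satisfy \eqref{eq:rate} with $\rho=C_p$ (the condition is trivial when $i(m)=0$). By Lemma~\ref{lem:ring}, so does
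\[
e_0/e_1=F(W(s)),\qquad\text{where } F=\EE/V\EE\in\Z_p[[w,q]] .
\]
Write $\lambda_m(F)=\sum_jc_{mj}w^j$ with $c_{mj}\in\Z_p$, and put $y=W(s)/p$. Then
\[
\lambda_m(e_0/e_1)=\sum_jc_{mj}p^jy^j .
\]
The series $y$ lies in $s\Z_p[[s]]$, and its linear coefficient $(p-1)\log(1+p)/p$ is a unit. So $s\mapsto y$ defines a $\Z_p$-algebra automorphism of $\Z_p[[s]]$, which necessarily preserves $v$. Therefore
\begin{equation}\label{eq:formal}
v(c_{mj})+j\ge C_p\,i(m)\qquad\text{for all }m,j\ge0 .
\end{equation}

Finally, let $\kappa\in\B\setminus\{1\}$ and $\mu=\min\{1,v(w(\kappa))\}$. By (F3),
\[
\lambda_m(E^*_\kappa/VE^*_\kappa)=\sum_jc_{mj}w(\kappa)^j\in O .
\]
Since $v(c_{mj})\ge0$, each term satisfies
\[
v\bigl(c_{mj}w(\kappa)^j\bigr)\ge\mu\,\bigl(v(c_{mj})+j\bigr)\ge\mu\,C_p\,i(m).
\]
This is \eqref{eq:rate} with $\rho=\mu C_p$, and the Theorem is proved. \qed

\medskip
\noindent\emph{Remark.} Put $b_{ij}=A^i\sum_{i(m)=i}c_{mj}g_m\in B_i$. The $i$th Katz coefficient of $E^*_\kappa/VE^*_\kappa$ is then $\sum_jb_{ij}w(\kappa)^j$, and \eqref{eq:formal} says that $v(b_{ij})\ge C_pi-j$. This is \cite[Theorem B]{AKW}, with $C_p$ in place of $c_p$.

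\end{document}
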